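\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Galerkin Proof of Existence for Doubly Nonlinear Second-Order
Evolution Inclusions with Non-Convex Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
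We give a short proof of Bacho's theorem on strong solutions and the
energy-dissipation inequality for damped second-order inclusions whose
nonsmooth energy and dissipation potential are defined on non-nested spaces.
The assumed bound on the subgradients forces the energy to be continuous on an
open domain. Hence the Galerkin method applies to the problem as it stands, and
one limit passage replaces the three successive limits in the time step, the
initial data, and the regularization parameter. Several hypotheses turn out to
be superfluous. In particular, existence requires no closedness assumption on
the subdifferential of the energy.
\end{abstract}

\noindent\textbf{Keywords} Second-order evolution inclusion $\cdot$ Galerkin
method $\cdot$ Subdifferential $\cdot$ $\lambda$-convex energy $\cdot$
Energy-dissipation inequality

\section{Introduction}

\subsection{Problem setting}
This article concerns the \textsc{Cauchy} problem
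\begin{align}\label{eq:P}
\begin{cases}
u''(t)+\partial\Psi(u'(t))+\partial\E_t(u(t))+B(t,u(t),u'(t))\ni f(t),
& t\in(0,T),\\
u(0)=u_0,\quad u'(0)=v_0.
\end{cases}
\end{align}
The dissipation potential $\Psi$ acts on a space $V$. It is quadratic in
Case~\textbf{(a)}, and quadratic up to a convex nonsmooth term of lower order in
Case~\textbf{(b)}. The energy $\E_t$ is nonsmooth and $\lambda$-convex and acts
on a second space $U$, which need not be comparable with $V$. The perturbation
$B$ need not be monotone or have a potential. A model problem is
\begin{align}\label{eq:model}
\begin{split}
&\partial_{tt}u-\Delta\partial_tu+\kappa(\partial_tu+\theta)-\Delta_\alpha u
-\nabla\cdot\pi+u^3-u+b(u,\partial_tu)=f,\\
&\theta\in\mathrm{Sgn}(\partial_tu),\quad\pi\in\mathrm{Sgn}(\nabla u)
\qquad\text{in }\Omega\times(0,T),
\end{split}
\end{align}
with $\alpha>1$ and $\kappa\ge0$. \textsc{Bacho} \cite[Theorem~3.4]{Bacho}
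proved that \eqref{eq:P} has a strong solution satisfying an energy-dissipation
inequality. Our purpose is to prove this theorem by a much shorter argument.

\subsection{Literature review}
To our knowledge, the proof in \cite{Bacho} is the only one available in this
generality. It replaces the nonsmooth part of $\Psi$ by a generalized
\textsc{Moreau--Yosida} regularization, approximates the initial data, and
solves a semi-implicit time discretization. The three approximations are then
removed in turn, each with its own compactness and identification step. The
closest earlier results are due to \textsc{Emmrich \& \v{S}i\v{s}ka} \cite{ES},
who use a full discretization for smooth non-convex potentials, and to
\textsc{Rossi \& Thomas} \cite{RT}, who treat nonsmooth energies with
$U\subset V$. The present proof gains the following.
\begin{itemize}
\item There is one approximation and one limit. The functionals and $u_0$ are
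left unchanged, no interpolants occur, and both cases are treated at once.
\item The compactness of the velocities and the limit equation are read off from
the integrated \textsc{Galerkin} equation.
\item Testing one \textsc{Galerkin} equation with another \textsc{Galerkin}
solution gives the strong convergence of the displacements and identifies the
subgradient. We need neither a \textsc{Cauchy} sequence argument nor an
integration by parts formula for the limit.
\item The closedness of the graph of $\partial\E_t$ and the convergence of the
energies, which are assumed in \cite{Bacho}, are proved along our
approximations.
\end{itemize}

The individual devices have a history. \textsc{Clements} \cite{Cl} combined the
\textsc{Galerkin} method with monotonicity for strongly damped quasilinear wave
equations. Testing with the displacement, so that the linear damping absorbs the
non-convexity through \textsc{Gronwall}'s lemma, is the idea used by
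\textsc{Friesecke \& Dolzmann} \cite{FD} and in \cite{ES,Bacho}. Obtaining
compactness from fixed \textsc{Galerkin} test functions goes back to
\textsc{Hopf} \cite{Ho}. The step from an integrated to a pointwise limit in
Lemma~\ref{le:strong} is familiar from pseudomonotone problems, see
\textsc{Hirano} \cite{Hi}. Finally, Lemma~\ref{le:cont} is a variant of the
known principle that bounded subgradients imply \textsc{Lipschitz} continuity
\cite{CSW,NK}, and its proof uses infimal convolution with a norm as in
\cite{HU}. Our contribution is to observe that this principle opens
\eqref{eq:P} to the \textsc{Galerkin} method, and to carry out the resulting
proof. No result of \cite{Bacho,ES,RT} is used.

\subsection{Organization of the paper}
Section~\ref{se:pre} introduces the spaces and lists the textbook results we
quote. Section~\ref{se:main} contains the hypotheses, their comparison with
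those of \cite{Bacho}, and the theorem. The proof occupies
Section~\ref{se:proof}, and Section~\ref{se:app} returns to \eqref{eq:model}.

\section{Topological assumptions and preliminaries}\label{se:pre}

\subsection{Function space setting}\label{su:spaces}
Let $U,V,W,\widetilde W$ be real, separable, reflexive \textsc{Banach} spaces,
and let $H$ be a \textsc{Hilbert} space with norm $|\cdot|$ and inner product
$(\cdot,\cdot)$. The space $X:=U\cap V$ with the sum norm is again separable and
reflexive. We require dense and continuous embeddings
\begin{align*}
X\hookrightarrow U\overset{c}{\hookrightarrow}\widetilde W\hookrightarrow H,
\qquad
X\hookrightarrow V\overset{c}{\hookrightarrow}W\hookrightarrow H,
\end{align*}
where $c$ marks compactness. After identifying $H$ with $H^*$, all dual spaces
embed into $X^*=U^*+V^*$, and we write $\la\cdot,\cdot\ra$ for every duality
pairing. We abbreviate $\rL^r(Z):=\rL^r(0,T;Z)$ and denote the exponent
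conjugate to $r$ by $r^*$.

If $B$ does not depend on $u$, the compactness of
$U\hookrightarrow\widetilde W$ is not used. In Case~\textbf{(a)} with $B$
independent of $u'$, it suffices that $V\hookrightarrow H$ be compact, since one
may then take $W=H$.

\subsection{Facts from convex and set-valued analysis}
For a function $F:Z\to(-\infty,+\infty]$ on a \textsc{Banach} space and a point
$x$ with $F(x)<\infty$, the \textsc{Fr\'echet} subdifferential $\partial F(x)$
consists of all $\xi\in Z^*$ such that
\[
F(y)\ge F(x)+\la\xi,y-x\ra+o(\|y-x\|_Z)\quad\text{as }y\to x.
\]
It contains $0$ if $x$ is a minimizer. Adding a \textsc{Fr\'echet}
differentiable function to $F$ shifts it by the derivative.

For convex $F$, this is the subdifferential of convex analysis. Then
$\xi\in\partial F(x)$ is equivalent to $F(x)+F^*(\xi)=\la\xi,x\ra$, where
$F^*(\xi):=\sup_y(\la\xi,y\ra-F(y))$. A convex function that is bounded above
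near a point is continuous and subdifferentiable there \cite[Chapter~I]{ET}.

We also use that a \textsc{Banach} space with separable dual has an equivalent
norm which is \textsc{Fr\'echet} differentiable away from the origin
\cite[Theorem~II.3.1]{DGZ}. The derivative of a norm has dual norm one.

\begin{lem}[{\textsc{Filippov} \cite[\S7]{Fi}}]\label{le:ode}
Let $O\subset\R^k$ be open and $x_0\in O$. Let
$G:[0,T]\times O\rightrightarrows\R^k$ be locally bounded, with nonempty convex
values and relatively closed graph. Then $x'\in G(t,x)$ a.e., $x(0)=x_0$, has a
locally \textsc{Lipschitz} solution $x:J\to O$ such that either $J=[0,T]$, or
$J=[0,T_*)$ and $x(J)$ lies in no compact subset of $O$.
\end{lem}

\begin{lem}[{\textsc{Aumann}, see \cite[Theorem~III.22]{CV}}]\label{le:sel}
Let $J$ be an interval, $Z$ a separable \textsc{Banach} space, and
$\Gamma\subset J\times Z$ a \textsc{Borel} set whose section over almost every
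$t\in J$ is nonempty. Then some measurable $z:J\to Z$ satisfies
$(t,z(t))\in\Gamma$ a.e.
\end{lem}

\begin{lem}\label{le:mazur}
If $\ell_n\wto\ell$ in $\rL^1(Z^*)$, then for almost every $t$ we have
\[
\la\ell(t),z\ra\le\limsup_{n\to\infty}\la\ell_n(t),z\ra
\quad\text{for all }z\in Z.
\]
\end{lem}
\begin{proof}
By \textsc{Mazur}'s lemma, there are convex combinations $\tilde\ell_k$ of
$\{\ell_n:n\ge k\}$ converging to $\ell$ in $\rL^1(Z^*)$. A subsequence
converges in $Z^*$ almost everywhere, and
$\la\tilde\ell_k(t),z\ra\le\sup_{n\ge k}\la\ell_n(t),z\ra$.
\end{proof}

\section{Main result}\label{se:main}

\subsection{Assumptions on the functionals and operators}
The labels below agree with those in \cite{Bacho}.
\begin{itemize}[leftmargin=4em]
\item[(3.$\Psi$)] \textbf{Dissipation.} We have
$\Psi(v)=\frac12a(v,v)+\Psi_2(v)$ on $V$, where $a$ is a symmetric, bounded,
strongly positive bilinear form.

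In Case~\textbf{(a)}, $\Psi_2=0$ and we put $q:=2$.

In Case~\textbf{(b)}, $\Psi_2:W\to\R$ is convex, $\Psi_2(0)=0$, and for some
$q>1$ and $\hat c,\hat C>0$,
\[
\hat c(\|v\|_W^q-1)\le\Psi_2(v)\le\hat C(\|v\|_W^q+1)\quad\text{on }W.
\]
\end{itemize}
From now on, $V$ carries the equivalent norm $\|v\|:=a(v,v)^{1/2}$, the operator
$A:V\to V^*$ is the one induced by $a$, and $p:=\min\{2,q^*\}$. Note that
$\Psi^*\ge0$, because $\Psi(0)=0$.

Fix $\lambda\ge0$ and let $V_\lambda:=U$ if $\lambda=0$ and $V_\lambda:=X$ if
$\lambda>0$. When $\lambda=0$, terms with the factor $\lambda$ are omitted. The
symbol $\partial\E_t$ denotes the subdifferential of the restriction of $\E_t$
to $V_\lambda$.
\begin{itemize}[leftmargin=4em]
\item[(3.Ea)] \textbf{Lower semicontinuity.} Each
$\E_t:U\to(-\infty,+\infty]$, $t\in[0,T]$, is sequentially weakly lower
semicontinuous, and $D:=\{\E_t<\infty\}$ is nonempty and independent of $t$. We
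write $D_\lambda:=D\cap V_\lambda$.
\item[(3.Eb)] \textbf{Lower bound.} $\E_t\ge0$.
\item[(3.Ec)] \textbf{Coercivity.} The sublevel sets of each $\E_t$ are bounded
in $U$.
\item[(3.Ed)] \textbf{Bound on the power.} For $u\in D$, the function
$t\mapsto\E_t(u)$ lies in $\rC([0,T])\cap\rC^1(0,T)$, and
$|\partial_t\E_t(u)|\le C_1\E_t(u)$ with a fixed $C_1>0$.
\item[(3.Ee)] \textbf{$\lambda$-convexity.} Each $\E_t+\lambda\|\cdot\|^2$ is
convex on $X$.
\item[(3.Ef)] \textbf{Upper semicontinuity of the power.} Suppose that
$\tilde u_0\in D_\lambda$ and that measurable functions $u_n,u,\xi_n,\xi$
satisfy
\begin{enumerate}[label=\alph*)]
\item $\sup_{n,t}\E_t(u_n(t))<\infty$ and $\xi_n(t)\in\partial\E_t(u_n(t))$
a.e.,
\item $u_n\wsto u$ in $\rL^\infty(V_\lambda)$,
$u_n-\tilde u_0\to u-\tilde u_0$ in $\rL^2(V)$, and $\xi_n\wto\xi$ in
$\rL^2(V_\lambda^*)$,
\item $(u_n-\tilde u_0)$ is bounded in $\rH^1(0,T;V)\cap\rW^{1,q}(0,T;W)$,
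\item $\limsup_n\int_0^T\la\xi_n-\xi,u_n-u\ra\dd t\le0$.
\end{enumerate}
Then $\limsup_n\partial_t\E_t(u_n(t))\le\partial_t\E_t(u(t))$ for a.e.\ $t$.
\item[(3.Eg)] \textbf{Bound on the subgradients.} For some $\sigma,C_4>0$, all
$t$, all $u\in D_\lambda$, and all $\xi\in\partial\E_t(u)$,
\[
\|\xi\|_{V_\lambda^*}^\sigma\le C_4(1+\E_t(u)+\|u\|_{V_\lambda}).
\]
\end{itemize}
By \textsc{Gronwall}'s lemma, (3.Ed) implies
\begin{align}\label{eq:time}
\E_t(u)\le\mathrm{e}^{C_1|t-s|}\E_s(u)
\quad\text{for }s,t\in[0,T],\ u\in D.
\end{align}
The remaining data are subject to the following conditions.
\begin{itemize}[leftmargin=4em]
\item[(3.Ba)] \textbf{Continuity.} The map
$B:[0,T]\times\widetilde W\times W\to V^*$ is continuous along convergent
sequences $(t_n,u_n,v_n)$ with $\sup_{n,t}\E_t(u_n)<\infty$.
\item[(3.Bb)] \textbf{Growth.} For some $\beta>0$ and $c,\nu\in(0,1)$, and all
$t\in[0,T]$, $u\in D\cap V$, $v\in V$,
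\[
c\,\Psi^*\bigl(-B(t,u,v)/c\bigr)
\le\beta\bigl(1+\E_t(u)+|v|^2+|\Psi(v)|^\nu\bigr).
\]
\item[(3.f)] \textbf{Force.} $f\in\rL^2(H)$.
\end{itemize}

\subsection{Discussion of the assumptions}
We compare these hypotheses with those of \cite[Theorem~3.4]{Bacho}, which imply
them.

\medskip\noindent
Ad (3.$\Psi$). We do not need the uniform convexity of $W^*$. The growth
condition imposed on $\partial\Psi_2$ in \cite{Bacho} is automatic, see
Lemma~\ref{le:bounds}. In Case~\textbf{(b)}, the embedding $V\hookrightarrow W$
is compact even when $B$ is independent of $u'$. This expresses that $\Psi_2$ is
of lower order, and it is required in \cite[Lemma~4.3 and Section~5.2]{Bacho} as
well.

\medskip\noindent
Ad (3.E). We do not assume that $D\cap V$ is dense in $D$, that $D$ has interior
points, or that $u_0$ has an approximating sequence of bounded energy. Condition
(3.Ee) is the $\lambda$-convexity inequality of \cite{Bacho} written in the
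Hilbertian norm $\|\cdot\|$. The change of norm only multiplies $\lambda$ by a
positive constant. The domain may be a proper subset of $U$, as for
$\E(u)=(1-\|u\|_U^2)^{-1}$ on the open unit ball.

Our (3.Ef) is only a part of the closedness condition in \cite{Bacho}. That
condition also allows shifted times. In place of c), it has the weaker premise
that $u_n(\cdot+h)-u_n=O(h)$, uniformly in $n$, in the corresponding
\textsc{Bochner} norms. It further postulates that
$\xi(t)\in\partial\E_t(u(t))$ and that the energies converge. The part we retain
is trivially true for autonomous energies.

\subsection{Statement of the main result}

\begin{thm}[Main result]\label{th:main}
Assume \textnormal{(3.$\Psi$), (3.Ea)--(3.Ee), (3.Eg), (3.Ba), (3.Bb)}, and
\textnormal{(3.f)}, and let $u_0\in D\cap V_\lambda$ and $v_0\in H$. Then there
exist
\begin{align}\label{eq:reg}
\begin{split}
&u\in\rC_w([0,T];U)\cap\rW^{1,\infty}(0,T;H)\cap\rW^{2,p}(0,T;U^*+V^*)\\
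&\text{with }u'\in\rL^2(V)\cap\rL^q(W),\qquad\text{and}\qquad
\xi\in\rL^\infty(V_\lambda^*),
\end{split}
\end{align}
such that $u(0)=u_0$, $u'(0)=v_0$, and, with $S(t):=f(t)-B(t,u(t),u'(t))$,
\begin{align}\label{eq:incl}
\xi(t)\in\partial\E_t(u(t)),\qquad S(t)-\xi(t)-u''(t)\in\partial\Psi(u'(t))
\quad\text{for a.e. }t\in(0,T).
\end{align}
If \textnormal{(3.Ef)} holds too, then this solution satisfies
\begin{align}\label{eq:EDI}
\begin{split}
&\tfrac12|u'(t)|^2+\E_t(u(t))
+\int_s^t\bigl(\Psi(u')+\Psi^*(S-\xi-u'')\bigr)\dd r\\
&\qquad\le\tfrac12|u'(s)|^2+\E_s(u(s))
+\int_s^t\bigl(\partial_r\E_r(u)+\la S,u'\ra\bigr)\dd r
\end{split}
\end{align}
for $s=0$ and for almost every $s\in(0,T)$, and for all $t\in(s,T]$.
\end{thm}

\begin{rem}
In Case~\textbf{(a)} we have $p=2$, so $u\in\rH^2(0,T;U^*+V^*)$. In both cases,
$u-u_0\in\rW^{1,q}(0,T;W)$. Hence $u$ itself lies in this space exactly when
$u_0\in W$, which is automatic for $\lambda>0$. For $u_0\notin W$, the
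corresponding assertion of \cite{Bacho} can only refer to $u-u_0$.
\end{rem}

\section{Proof of the main result}\label{se:proof}
The argument has five steps, one per subsection.
\begin{itemize}
\item[\textbf{1)}] The energy is continuous on the open set $D_\lambda$.
\item[\textbf{2)}] The \textsc{Galerkin} problems have global solutions with
uniform bounds.
\item[\textbf{3)}] A subsequence converges, and its limit solves the equation
with two terms still to be identified.
\item[\textbf{4)}] The displacements converge strongly.
\item[\textbf{5)}] The inclusions and the energy inequality pass to the limit.
\end{itemize}
The letters $C$ and $\delta$ denote positive constants that depend only on the
data and may change from line to line.

\subsection{Continuity of the energy and growth bounds}

\begin{lem}\label{le:cont}
The set $D_\lambda$ is open in $V_\lambda$, and $(t,u)\mapsto\E_t(u)$ is
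continuous on $[0,T]\times D_\lambda$. For $u\in D_\lambda$, the set
$\partial\E_t(u)$ is nonempty and consists of those $\xi\in V_\lambda^*$ for
which
\begin{align}\label{eq:sub}
\la\xi,y-u\ra\le\E_t(y)-\E_t(u)+\lambda\|y-u\|^2
\quad\text{for all }y\in D_\lambda.
\end{align}
\end{lem}
\begin{proof}
Equip $V_\lambda$ with an equivalent norm $\|\cdot\|_\circ$ that is
\textsc{Fr\'echet} differentiable away from $0$. Fix $t$ and $x_0\in D_\lambda$,
and put $m:=\E_t(x_0)+1$. By (3.Eg), some $L\ge1$ is strictly larger than the
dual norm of every subgradient of $\E_t$ at every $y$ with $\E_t(y)\le m$ and
$\|y-x_0\|_\circ\le m+1$.

Let $\|x-x_0\|_\circ\le1/L$. The functional $\E_t+L\|\cdot-x\|_\circ$ is
coercive and sequentially weakly lower semicontinuous on $V_\lambda$, so it has
a minimizer $y$. Comparison with $x_0$ gives
\[
\E_t(y)+L\|y-x\|_\circ\le\E_t(x_0)+L\|x-x_0\|_\circ\le m.
\]
Thus $\E_t(y)\le m$ and $\|y-x_0\|_\circ\le m+1$. If $y\ne x$, the derivative of
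$-L\|\cdot-x\|_\circ$ at $y$ is a subgradient of $\E_t$ of norm $L$, which
contradicts the choice of $L$. Hence $y=x$, and
\[
\E_t(x)\le\E_t(x_0)+L\|x-x_0\|_\circ.
\]
Therefore $x_0$ is an interior point of $D_\lambda$ and, by lower
semicontinuity, a continuity point of $\E_t$. Joint continuity follows from
\eqref{eq:time}.

Since $X$ is dense in $V_\lambda$, the function $\E_t+\lambda\|\cdot\|^2$ is now
seen to be convex on $V_\lambda$ and continuous on $D_\lambda$. It is therefore
subdifferentiable there. Subtracting the derivative $2\lambda Au$ of the
quadratic term from its subgradients gives \eqref{eq:sub}.
\end{proof}

In particular, $t\mapsto\partial_t\E_t(u(t))$ is measurable, as a limit of
difference quotients, for every measurable $u$ with values in $D_\lambda$.

\begin{lem}\label{le:bounds}
Let $N(v):=1+\|v\|^2+\|v\|_W^q$. For all $t\in[0,T]$, $u\in D_\lambda$,
$v\in V$, and $\eta\in\partial\Psi_2(v)\subset W^*$,
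\begin{align}
\Psi(v)+\la B(t,u,v),v\ra&\ge\delta N(v)-C(1+\E_t(u)+|v|^2),
\label{eq:coer}\\
\|\eta\|_{W^*}^{q^*}+\|B(t,u,v)\|_{V^*}^p+|\la B(t,u,v),v\ra|
&\le C(N(v)+\E_t(u)).\label{eq:growth}
\end{align}
\end{lem}
\begin{proof}
In both cases, $\delta N-C\le\Psi\le CN$ on $V$ and
$|\Psi_2|\le C(1+\|\cdot\|_W^q)$ on $W$. Using
$\la\eta,z\ra\le\Psi_2(v+z)-\Psi_2(v)$ for $\|z\|_W=1+\|v\|_W$ gives the bound
on $\eta$. By the definition of $\Psi^*$, Condition (3.Bb) states that
\[
-\la B(t,u,v),y\ra\le c\Psi(y)+\beta(1+\E_t(u)+|v|^2+|\Psi(v)|^\nu)
\quad\text{for all }y\in V,
\]
provided $u\in D\cap V$. By Lemma~\ref{le:cont} and (3.Ba), the set $D\cap V$ is
dense in $D_\lambda$ and both sides are continuous in $u\in D_\lambda$. So the
inequality holds for all $u\in D_\lambda$.

Taking $y=v$ gives \eqref{eq:coer}, because $c,\nu<1$. Taking $y=\pm v$ gives
the bound on $|\la B,v\ra|$. Finally, $\Psi(y)\le C(1+\|y\|^{p^*})$ with
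$p^*=\max\{2,q\}$, and optimizing over $y$ gives the bound on $\|B\|_{V^*}^p$.
\end{proof}

\subsection{Galerkin approximation and a priori estimates}
Choose finite-dimensional subspaces $X_1\subset X_2\subset\dots$ of $X$ whose
union is dense in $X$, and hence in $H$. Define $P_n:X^*\to X_n$ by
$(P_n\ell,z)=\la\ell,z\ra$ for $z\in X_n$. On $H$ this is the orthogonal
projection, so $P_nv_0\to v_0$ in $H$. Choose also $f_n\in\rC([0,T];H)$ with
$f_n\to f$ in $\rL^2(H)$.

We look for $u_n=u_0+w_n$ with $w_n(t)\in X_n$. Since only $w_n$ has to lie in
$V$, the datum $u_0$ needs no approximation. The problem is to find
$w_n,\xi_n,\eta_n$ such that, a.e.\ in time,
\begin{align}\label{eq:gal}
\begin{cases}
w_n''=P_ng_n,\qquad g_n:=f_n-Aw_n'-\eta_n-\xi_n-B_n,\\
\xi_n\in\partial\E_t(u_n),\qquad\eta_n\in\partial\Psi_2(w_n'),\qquad
B_n:=B(\cdot,u_n,w_n'),\\
w_n(0)=0,\qquad w_n'(0)=P_nv_0.
\end{cases}
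\end{align}
We abbreviate
\[
e_n(t):=\tfrac12|w_n'(t)|^2+\E_t(u_n(t)),\qquad
\varphi_n:=\Psi(w_n')+\la B_n,w_n'\ra,\qquad
\zeta_n:=Aw_n'+\eta_n.
\]

\begin{lem}[A priori estimates]\label{le:gal}
Problem \eqref{eq:gal} has a solution with $w_n\in\rW^{2,\infty}(0,T;X_n)$,
$\xi_n\in\rL^\infty(V_\lambda^*)$, and $\eta_n\in\rL^\infty(W^*)$. For all
$0\le s<t\le T$,
\begin{gather}
e_n(t)+\int_s^t\bigl(\varphi_n+\Psi^*(\zeta_n)\bigr)\dd r
\le e_n(s)+\int_s^t\bigl(\partial_r\E_r(u_n)+(f_n,w_n')\bigr)\dd r,
\label{eq:EDIn}\\
e_n(t)+\int_0^tN(w_n')\dd r\le C.\label{eq:apriori}
\end{gather}
\end{lem}
\begin{proof}
By Lemma~\ref{le:cont}, the set $O:=\{w\in X_n:u_0+w\in D\}\times X_n$ is open
in $X_n\times X_n$. On $[0,T]\times O$, the maps $\partial\E_t(u_0+w)$ and
$\partial\Psi_2(v)$ have nonempty convex values, and they are locally bounded by
(3.Eg) and \eqref{eq:growth}. Their graphs are sequentially closed for the weak
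topology on the values. Indeed, $\E$ and $\Psi_2$ are continuous, so
\eqref{eq:sub} and the subgradient inequality for $\Psi_2$ pass to the limit. As
$P_n$ has finite rank, the map
\[
G(t,w,v):=\{v\}\times P_n\bigl(f_n(t)-Av-\partial\Psi_2(v)
-\partial\E_t(u_0+w)-B(t,u_0+w,v)\bigr)
\]
satisfies the hypotheses of Lemma~\ref{le:ode}. This gives a solution
$(w_n,w_n')$ on an interval $J$.

Fix a \textsc{Borel} representative of $w_n''$. The triples
$(t,\xi,\eta)\in J\times V_\lambda^*\times W^*$ that satisfy the first two lines
of \eqref{eq:gal} form a \textsc{Borel} set. Lemma~\ref{le:sel} thus provides
measurable $\xi_n$ and $\eta_n$, which are locally bounded on $J$.

Let $[s,t]\subset J$ and $h>0$. For a.e.\ $r\in(s,t-h)$, inequality
\eqref{eq:sub} at time $r+h$ with $y=u_n(r)$ yields
\begin{align*}
\E_{r+h}(u_n(r+h))-\E_r(u_n(r))
&\le\la\xi_n(r+h),w_n(r+h)-w_n(r)\ra\\
&\quad+\lambda\|w_n(r+h)-w_n(r)\|^2+\E_{r+h}(u_n(r))-\E_r(u_n(r)).
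\end{align*}
Divide by $h$, integrate over $(s,t-h)$, and let $h\to0$. On the left we use the
continuity of $r\mapsto\E_r(u_n(r))$. On the right we shift the variable in the
first term, and use $w_n\in\rC^1$, (3.Ed), and dominated convergence. The result
is
\[
\E_t(u_n(t))-\E_s(u_n(s))
\le\int_s^t\bigl(\la\xi_n,w_n'\ra+\partial_r\E_r(u_n)\bigr)\dd r.
\]
Since $\zeta_n\in\partial\Psi(w_n')$, we have
$\la\zeta_n,w_n'\ra=\Psi(w_n')+\Psi^*(\zeta_n)$. Testing \eqref{eq:gal} with
$w_n'$ therefore gives \eqref{eq:EDIn} on $J$. With \eqref{eq:coer}, (3.Ed), and
$\Psi^*\ge0$, we deduce
\[
e_n(t)+\delta\int_0^tN(w_n')\dd r
\le\tfrac12|v_0|^2+\E_0(u_0)+C\int_0^t(1+|f_n|^2+e_n)\dd r,
\]
and \textsc{Gronwall}'s lemma gives \eqref{eq:apriori} on $J$. By
\eqref{eq:time}, the solution stays in the set of $(w,v)\in X_n\times X_n$ with
$\E_0(u_0+w)\le C$ and $|v|\le C$. This is a compact subset of $O$ by (3.Ea) and
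(3.Ec). Hence $J=[0,T]$.
\end{proof}

\subsection{Compactness of the approximations}

\begin{lem}[Compactness]\label{le:comp}
There are a subsequence and functions $w,\xi,\eta$ with the following
properties. The pair $u:=u_0+w$, $\xi$ satisfies \eqref{eq:reg} and the initial
conditions, and $\sup_t\E_t(u(t))<\infty$. Moreover, with
$\bar B:=B(\cdot,u,u')$,
\begin{subequations}
\begin{align}
w_n(t)&\wto w(t)&&\text{in $X$ for all $t$, and }
w_n\wsto w\text{ in }\rL^\infty(X),\label{eq:c1}\\
w_n'(t)&\wto w'(t)&&\text{in $H$ for all $t$},\label{eq:c2}\\
w_n'&\to w'&&\text{in $\rL^2(W)$, and in $W$ a.e.},\label{eq:c3}\\
B_n&\to\bar B&&\text{in $\rL^1(V^*)$, and in $V^*$ a.e.},\label{eq:c4}\\
(w_n',\xi_n,\eta_n)&\wsto(w',\xi,\eta)&&\text{in }
\rL^2(V)\times\rL^\infty(V_\lambda^*)\times\rL^{q^*}(W^*),\label{eq:c5}\\
g_n&\wto u''=f-Au'-\eta-\xi-\bar B&&\text{in }\rL^p(X^*).\label{eq:c6}
\end{align}
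\end{subequations}
\end{lem}
\begin{proof}
By \eqref{eq:apriori}, \eqref{eq:time}, and (3.Ec), the functions $u_n$ are
uniformly bounded in $U$. Since $w_n(0)=0$ and $(w_n')$ is bounded in
$\rL^2(V)$, the $w_n$ are uniformly bounded in $X$, and so the $u_n$ are
uniformly bounded in $V_\lambda$. Then (3.Eg) and \eqref{eq:growth} bound
$\xi_n$ in $\rL^\infty(V_\lambda^*)$, $\eta_n$ in $\rL^{q^*}(W^*)$, and $B_n$ in
$\rL^p(V^*)$. Consequently $(g_n)$ is bounded in $\rL^p(X^*)$.

Choose a subsequence along which $\xi_n\wsto\xi$, $\eta_n\wto\eta$, and
$g_n\wto g$ in these spaces, and $w_n'\wto v$ in $\rL^2(V)\cap\rL^q(W)$. Put
$w(t):=\int_0^tv\dd r$. Then $w_n(t)\wto w(t)$ in $V$, and hence in $X$ by
boundedness. Dominated convergence completes \eqref{eq:c1}. By (3.Ea),
$\E_t(u(t))\le C$. Being bounded in $U$ and continuous in $H$, the function $u$
is weakly continuous in $U$.

For $z\in X_m$ and $n\ge m$, integration of \eqref{eq:gal} gives
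\[
(w_n'(t),z)=(v_0,z)+\int_0^t\la g_n,z\ra\dd r
\longrightarrow\Bigl\la v_0+\int_0^tg\dd r,z\Bigr\ra.
\]
Since $|w_n'(t)|\le C$ and $\bigcup_mX_m$ is dense in $X$, it follows that
$w_n'(t)\wto v_0+\int_0^tg\dd r$ in $H$ for every $t$. By dominated convergence,
this limit is a representative of $w'$. We obtain \eqref{eq:c2}, $u''=g$,
$u'(0)=v_0$, and \eqref{eq:reg}.

The embedding $H\hookrightarrow V^*$ is compact, so \eqref{eq:c2} and dominated
convergence give $w_n'\to w'$ in $\rL^2(V^*)$. \textsc{Ehrling}'s inequality
\cite[Chapitre~1, Lemme~5.1]{Li} for
$V\overset{c}{\hookrightarrow}W\hookrightarrow V^*$ states that
\[
\|z\|_W\le\varepsilon\|z\|+C_\varepsilon\|z\|_{V^*}
\quad\text{for all }z\in V,\ \varepsilon>0.
\]
Together with the bound in $\rL^2(V)$, it gives \eqref{eq:c3} along a further
subsequence. By \eqref{eq:c1}, $u_n(t)\to u(t)$ in $\widetilde W$. Hence (3.Ba)
yields $B_n\to\bar B$ in $V^*$ a.e., and the bound in $\rL^p(V^*)$ with $p>1$
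yields \eqref{eq:c4}. Passing to the limit in the definition of $g_n$ proves
\eqref{eq:c6}.
\end{proof}

\subsection{Strong convergence of the displacements}

\begin{lem}\label{le:strong}
We have $w_n(t)\to w(t)$ in $V$ for every $t$, and
$\rho_n:=\la\xi_n,w_n-w\ra\to0$ in $\rL^1(0,T)$.
\end{lem}
\begin{proof}
Fix $t$. For $m\le n$, the function $w_m$ takes values in $X_n$, so we may test
the $n$-th equation with it:
\[
\int_0^t\la g_n,w_m\ra\dd r=(w_n'(t),w_m(t))-\int_0^t(w_n',w_m')\dd r.
\]
We let $m=n\to\infty$ or, alternatively, first $n\to\infty$ and then
$m\to\infty$. Either way the right-hand side tends to
$(w'(t),w(t))-\int_0^t|w'|^2\dd r$, by \eqref{eq:c2}, \eqref{eq:c3}, and the
strong convergence $w_m(t)\to w(t)$ in $H$. In the iterated limit, the left-hand
side tends to $\int_0^t\la u'',w\ra\dd r$, which is also the limit of
$\int_0^t\la g_n,w\ra\dd r$. Therefore
\begin{align}\label{eq:divcurl}
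\int_0^t\la g_n,w_n-w\ra\dd r\to0.
\end{align}
The definition of $g_n$, the symmetry of $a$, and $w_n(0)=w(0)=0$ give
\begin{align}\label{eq:key}
\int_0^t\rho_n\dd r+\tfrac12\|w_n(t)-w(t)\|^2
=\int_0^t\la f_n-B_n-Aw'-\eta_n-g_n,w_n-w\ra\dd r\longrightarrow0.
\end{align}
To see the convergence, note that $f_n-B_n-Aw'$ converges strongly in
$\rL^1(V^*)$, while $w_n-w\wsto0$ in $\rL^\infty(V)$. Next, $(\eta_n)$ is
bounded in $\rL^{q^*}(W^*)$, while $w_n\to w$ in $\rL^q(W)$ by \eqref{eq:c1} and
the compactness of $V\hookrightarrow W$. The remaining term is
\eqref{eq:divcurl}.

On the other hand, \eqref{eq:sub} with $y=u(r)$ shows that for a.e.\ $r$,
\begin{align}\label{eq:rho}
\rho_n(r)\ge\E_r(u_n(r))-\E_r(u(r))-\lambda\|w_n(r)-w(r)\|^2.
\end{align}
The function $d(r):=\limsup_n\|w_n(r)-w(r)\|^2$ is bounded and measurable, and
$\liminf_n\rho_n\ge-\lambda d$ a.e.\ by (3.Ea). As the $\rho_n$ are uniformly
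bounded, \eqref{eq:key} and \textsc{Fatou}'s lemma imply
\[
\tfrac12d(t)=-\liminf_{n\to\infty}\int_0^t\rho_n\dd r
\le\lambda\int_0^td(r)\dd r\quad\text{for all }t.
\]
So $d\equiv0$ by \textsc{Gronwall}'s lemma. It follows that
$\liminf_n\rho_n\ge0$ a.e., so the negative parts of $\rho_n$ tend to $0$ in
$\rL^1(0,T)$ by dominated convergence. Since also $\int_0^T\rho_n\dd r\to0$ by
\eqref{eq:key}, we conclude that $\rho_n\to0$ in $\rL^1(0,T)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Pass to a subsequence with $\rho_n\to0$ a.e. Then \eqref{eq:rho},
Lemma~\ref{le:strong}, and (3.Ea) give
\begin{align}\label{eq:energy}
\E_t(u_n(t))\to\E_t(u(t))\quad\text{for a.e. }t.
\end{align}

\noindent\emph{The inclusions.} By Lemma~\ref{le:mazur}, \eqref{eq:sub}, and
\eqref{eq:energy}, for a.e.\ $t$ and all $y\in D_\lambda$,
\begin{align*}
\la\xi(t),y-u(t)\ra
&\le\limsup_n\bigl(\la\xi_n(t),y-u_n(t)\ra+\rho_n(t)\bigr)\\
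&\le\E_t(y)-\E_t(u(t))+\lambda\|y-u(t)\|^2.
\end{align*}
Likewise, by \eqref{eq:c3} and the continuity of $\Psi_2$, for a.e.\ $t$ and all
$z\in W$,
\begin{align*}
\la\eta(t),z\ra
&\le\limsup_n\bigl(\Psi_2(w_n'(t)+z)-\Psi_2(w_n'(t))\bigr)\\
&=\Psi_2(u'(t)+z)-\Psi_2(u'(t)).
\end{align*}
Thus $\xi\in\partial\E_t(u)$ and $\zeta:=Au'+\eta\in\partial\Psi(u')$ a.e. Since
$\zeta=S-\xi-u''$ by \eqref{eq:c6}, this proves \eqref{eq:incl}.

\medskip\noindent\emph{The energy-dissipation inequality.} Assume (3.Ef) and put
$e(t):=\frac12|u'(t)|^2+\E_t(u(t))$. We pass to the limit in each term of
\eqref{eq:EDIn}.
\begin{itemize}
\item[$i)$] We have $e_n(s)\to e(s)$ for $s=0$ and, by \eqref{eq:c3} and
\eqref{eq:energy}, for a.e.\ $s$. For every $t$, \eqref{eq:c1} and \eqref{eq:c2}
give $\liminf_ne_n(t)\ge e(t)$.

\item[$ii)$] The integral of $\Psi^*\ge0$ over $(s,t)$ is convex and, by
\textsc{Fatou}'s lemma, lower semicontinuous on $\rL^p(V^*)$. As
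$\zeta_n\wto\zeta$ in this space,
$\liminf_n\int_s^t\Psi^*(\zeta_n)\dd r\ge\int_s^t\Psi^*(\zeta)\dd r$.

\item[$iii)$] By \eqref{eq:coer} and \eqref{eq:apriori},
$\varphi_n\ge\delta N(w_n')-C\ge-C$. Fix a time $r$ at which \eqref{eq:c3} and
\eqref{eq:c4} hold. Along any subsequence on which $\varphi_n(r)$ is bounded
above, $w_n'(r)$ is bounded in $V$ and hence converges weakly in $V$ to $u'(r)$.
Since $B_n(r)\to\bar B(r)$ strongly in $V^*$ and $\Psi$ is weakly lower
semicontinuous, we obtain
\[
\liminf_n\varphi_n(r)\ge\Psi(u'(r))+\la\bar B(r),u'(r)\ra.
\]
\textsc{Fatou}'s lemma carries this over to the integrals. Both terms on the
right are integrable, by $|\Psi|\le CN$ and \eqref{eq:growth}.

\item[$iv)$] Lemmas~\ref{le:gal}--\ref{le:strong} give the premises a)--d) of
(3.Ef) with $\tilde u_0=u_0$. For d), note that the integral equals
$\int_0^T(\rho_n-\la\xi,w_n-w\ra)\dd r$, which tends to $0$. Since
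$|\partial_r\E_r(u_n)|\le C$, \textsc{Fatou}'s lemma yields
\[
\limsup_n\int_s^t\partial_r\E_r(u_n)\dd r\le\int_s^t\partial_r\E_r(u)\dd r.
\]
Finally, $\int_s^t(f_n,w_n')\dd r\to\int_s^t(f,u')\dd r$.
\end{itemize}
Together these give
\[
e(t)+\int_s^t\bigl(\Psi(u')+\la\bar B,u'\ra+\Psi^*(\zeta)\bigr)\dd r
\le e(s)+\int_s^t\bigl(\partial_r\E_r(u)+(f,u')\bigr)\dd r,
\]
which is \eqref{eq:EDI}. \qed

\section{Application}\label{se:app}
Consider \eqref{eq:model} on a bounded \textsc{Lipschitz} domain
$\Omega\subset\R^d$ with homogeneous \textsc{Dirichlet} conditions. Let
$b:\R^2\to\R$ be continuous with $|b(y,z)|\le C(1+|y|+|z|)$. The abstract form
of the problem is \eqref{eq:P} with
\begin{gather*}
U=\rW_0^{1,\alpha}(\Omega)\cap\rL^4(\Omega),\qquad V=\rH_0^1(\Omega),\qquad
W=\widetilde W=H=\rL^2(\Omega),\\
\E(u)=\int_\Omega\Bigl(\tfrac1\alpha|\nabla u|^\alpha+|\nabla u|
+\tfrac14(u^2-1)^2\Bigr)\dd x,\\
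\Psi(v)=\int_\Omega\Bigl(\tfrac12|\nabla v|^2+\tfrac\kappa2v^2
+\kappa|v|\Bigr)\dd x,\qquad B(u,v)=b(u,v).
\end{gather*}
For $\alpha<2$ and $d>4$, neither of $U$ and $V$ contains the other. Condition
(3.$\Psi$) holds with $q=2$.

The embedding $U\hookrightarrow H$ is compact, and
$\E+\frac12\|\cdot\|_{\rL^2}^2$ is convex and continuous on $U$. This gives
(3.Ea) and, by \textsc{Poincar\'e}'s inequality, (3.Ee) for some $\lambda>0$.
Moreover, $\|u\|_U\le C(1+\E(u))$, and $\E$ is \textsc{Lipschitz} on balls of
$U$ with a constant that grows polynomially in the radius. This gives (3.Ec) and
(3.Eg). Conditions (3.Eb), (3.Ed), and (3.Ef) are immediate, as $\E$ is
nonnegative and autonomous. The growth of $b$ and the bound
$\Psi^*\le\frac12\|\cdot\|_{V^*}^2$ give (3.Ba) and (3.Bb).

Theorem~\ref{th:main} thus provides a solution satisfying \eqref{eq:EDI} for all
$u_0\in U\cap V$, $v_0\in H$, and $f\in\rL^2(H)$. No closedness property of
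$\partial\E$ had to be checked.

\section{Conclusion}
The existence theorem of \cite{Bacho} follows from a single \textsc{Galerkin}
limit. The bound on the subgradients makes the finite-dimensional problems
solvable, and the identity \eqref{eq:key} provides both the strong convergence
and the identification of the limit. Of the original closedness hypothesis, only
the upper semicontinuity of the power remains, and it enters only in the
energy-dissipation inequality for time-dependent energies.

\end{document}
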